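\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{Vertical Sobolev regularity via vertical planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calJ}{\mathcal{J}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Let $\He^n$ be the Heisenberg group. F\"assler and Orponen proved that the horizontal Sobolev space $S^p_{2\alpha}(\He^n)$ embeds continuously in the vertical Sobolev space $V^p_\alpha(\He^n)$ whenever $\alpha\geq 0$ and $1<p<\infty$. We give a short proof of their theorem in the same range. Polar coordinates in the horizontal variable turn the Bessel potential of the sub-Laplacian into an average of Euclidean convolutions on vertical planes, and on each plane the classical Marcinkiewicz multiplier theorem applies. The argument uses no imaginary powers, no complex interpolation, and no singular integral theory on $\He^n$.
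\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much non-commutative analysis does it take to trade horizontal derivatives on the Heisenberg group $\He^n$ for vertical ones? The model case is the identity $T=[X_1,X_{n+1}]$, which gives one vertical derivative for the price of two horizontal ones. (The notation is explained in Section \ref{s:prelim}.) For fractional orders there is no such identity, but the rate of exchange is the same. Folland \cite[Theorem (4.16)]{Fo} established a local result of this kind for his horizontal Sobolev spaces $S^p_{2\alpha}(\He^n)$. The following global result is the main theorem of F\"assler and Orponen \cite{FO}.

\begin{thm}\label{main}
For every $\alpha\geq 0$ and $1<p<\infty$, the space $S^p_{2\alpha}(\He^n)$ embeds continuously in the vertical Sobolev space $V^p_\alpha(\He^n)$.
\end{thm}

The purpose of this note is to show that Theorem \ref{main} reduces to Fourier analysis in $\R^2$. For a unit vector $\theta\in\R^{2n}$, the vertical plane
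\[
P_\theta:=\{(r\theta,t):r,t\in\R\}
\]
is an \emph{abelian} subgroup of $\He^n$ which contains the centre. Both convolution with a kernel carried by $P_\theta$ and differentiation of any order in $t$ therefore act on each coset of $P_\theta$ as ordinary Fourier multipliers. Polar coordinates write every integrable kernel as an average of kernels carried by these planes. For the Bessel kernel, the resulting multipliers are estimated in a few lines, for all $\alpha>0$ at once.

Apart from the description of Sobolev functions as Bessel potentials, we quote two facts: the heat kernel of $\He^n$ is a Schwartz function, and the Marcinkiewicz multiplier theorem holds in $\R^2$. These are stated in Section \ref{s:prelim}. The proof of Theorem \ref{main} is in Section \ref{s:proof}.

\subsection{Connections to earlier work}

\subsubsection{Other routes to Theorem \ref{main}}
The proof in \cite{FO} applies the Phragm\'en--Lindel\"of principle to the operators $(1-\Delta)^{-\alpha}|T|^\alpha$ with complex $\alpha$. It requires quantitative $L^p$ bounds for the imaginary powers of $1-\Delta$ and of $|T|$, the Calder\'on--Zygmund theorem on $\He^n$ for $(1-\Delta)^{-1}T$, and the analyticity of the operator family. The text can be shortened by quoting Folland's characterisation of the integer order spaces, together with the fact that both Sobolev scales are complex interpolation scales. The same machinery is then contained in the quoted results. Another possibility, pointed out in \cite{FO}, is to use the joint spectral multiplier theory of $\Delta$ and $iT$ due to Strichartz \cite{Str} and M\"uller--Ricci--Stein \cite{MRS1,MRS2}.

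Our proof bypasses all of this: no $L^p$ estimate on $\He^n$ deeper than Young's inequality is quoted. The price is that we use the Euclidean Marcinkiewicz theorem in two variables, whereas \cite{FO} uses it in one. We follow \cite{FO} in starting from the heat kernel formula for the Bessel potential.

\subsubsection{The method of rotations}
Averaging lower-dimensional operators over directions is the method of rotations of Calder\'on and Zygmund \cite{CZ}. Estimating an operator one coset at a time is the simplest case of transference \cite{CW}. Both ideas have a history on $\He^n$. Christ \cite{Ch} bounded Hilbert transforms along homogeneous curves in nilpotent groups, and Strichartz \cite[Lemma 3.1]{Str} applied this to odd kernels; see \cite{ST} for the case of $T\Delta^{-1}$. The closest precedent known to us is the work of Coulhon, M\"uller and Zienkiewicz \cite{CMZ}, later extended by Lust-Piquard \cite{LP}, where Riesz transforms are expressed through the heat kernel as averages of Hilbert transforms along parabolas. Our variation is to keep the whole vertical plane containing such a parabola. The non-local operator $(1-T^2)^{\alpha/2}$ acts within that plane, and no oddness is needed.

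\subsubsection{Vertical versus horizontal Poincar\'e inequalities}
Lafforgue and Naor \cite{LN} used Littlewood--Paley--Stein theory to bound Besov-type vertical norms by the horizontal gradient. Ryoo \cite{Ry} extended such inequalities to other nilpotent groups. In \cite{FO}, Theorem \ref{main} is used to obtain fractional versions of the scalar Lafforgue--Naor inequalities, and to show that $T^{1/2}f\in\mathrm{BMO}(\He^n)$ for bounded Lipschitz functions $f$. Those deductions depend only on the statement of the theorem, so we do not repeat them.

\section{Preliminaries}\label{s:prelim}

Implicit constants in the notation $\lesssim$ depend only on $n$, $\alpha$ and $p$, unless a subscript indicates more. We write $\calS$ for the Schwartz class, and normalise the Euclidean Fourier transform as $\widehat\psi(\xi)=\int e^{-2\pi i x\cdot\xi}\psi(x)\,dx$. Euclidean convolution is denoted by $\star$, and
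\[
\langle\tau\rangle:=(1+4\pi^2\tau^2)^{1/2},\qquad \tau\in\R.
\]

\subsection{The Heisenberg group}
The group $\He^n$ is the set $\R^{2n}\times\R$ with the product
\[
(z,t)\cdot(z',t')=\bigl(z+z',\,t+t'+\tfrac12\omega(z,z')\bigr),\qquad
\omega(z,z')=\sum_{j=1}^n(z_jz'_{n+j}-z_{n+j}z'_j).
\]
Thus $(z,t)^{-1}=(-z,-t)$, and the points $(0,t)$ are central. Lebesgue measure is invariant under left and right translations. Group convolution is given by
\[
g\ast K(x):=\int_{\He^n}g(x\cdot y^{-1})K(y)\,dy,
\]
and it satisfies $\|g\ast K\|_p\leq\|g\|_p\|K\|_1$. We set $T=\partial_t$, and
\[
X_j=\partial_{z_j}-\tfrac12z_{n+j}\partial_t,\qquad X_{n+j}=\partial_{z_{n+j}}+\tfrac12z_j\partial_t,\qquad 1\leq j\leq n.
\]
The sub-Laplacian $\Delta=\sum_{j=1}^{2n}X_j^2$ has the heat semigroup $g\mapsto g\ast h_s$, $s>0$, where
\begin{equation}\label{heat}
h_s(z,t)=s^{-n-1}h(z/\sqrt s,\,t/s)\qquad\text{and}\qquad h\in\calS(\R^{2n+1}).
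\end{equation}
See \cite[Theorem 4.2.7]{FR}. Alternatively, the fact that $h\in\calS$ can be read off from the formula of Gaveau \cite{Ga} and Hulanicki \cite{Hu},
\[
\int_\R h(z,t)e^{-i\lambda t}\,dt=\Bigl(\frac{\lambda}{4\pi\sinh\lambda}\Bigr)^n\exp\Bigl(-\frac{\lambda\coth\lambda}{4}|z|^2\Bigr),
\]
which we do not otherwise need.

\subsection{Function spaces}
Let $\alpha\geq0$ and $1<p<\infty$. The following spaces are those of \cite{Fo} and \cite{FO}.

\begin{definition}[Horizontal Sobolev spaces]
Let $\Delta_p$ be the generator of the heat semigroup on $L^p(\He^n)$. The space $S^p_{2\alpha}(\He^n)$ is the domain of $(-\Delta_p)^\alpha$, with the norm
\[
\|f\|_{p,2\alpha}:=\|f\|_p+\|(-\Delta_p)^\alpha f\|_p.
\]
\end{definition}

For $\alpha>0$, the \emph{Bessel kernel} is the integrable function
\begin{equation}\label{bessel}
B_\alpha:=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{-s}h_s\,ds.
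\end{equation}
Every $f\in S^p_{2\alpha}(\He^n)$ can be written as
\begin{equation}\label{potential}
f=g\ast B_\alpha,\qquad\text{where }g\in L^p(\He^n)\text{ and }\|g\|_p\lesssim\|f\|_{p,2\alpha}.
\end{equation}
Indeed, one takes $g=(1-\Delta_p)^\alpha f$; see \cite[Proposition (4.1)]{Fo} and \cite[Corollary 4.3.11]{FR}. This is a general property of fractional powers of generators of contraction semigroups, and involves no singular integrals.

\begin{definition}[Vertical Sobolev spaces]\label{d:vertical}
For $\alpha>0$, let $J_\alpha\in L^1(\R)$ be the function with $\widehat{J_\alpha}(\tau)=\langle\tau\rangle^{-\alpha}$, see \cite[Chapter V, \S3]{St}. The space $S^p_\alpha(\R)$ consists of the functions $v\star J_\alpha$ with $v\in L^p(\R)$, normed by $\|v\star J_\alpha\|_{S^p_\alpha(\R)}:=\|v\|_p$. We also put $S^p_0(\R):=L^p(\R)$. A function $f$ on $\He^n$ lies in $V^p_\alpha(\He^n)$ if $f(z,\cdot)\in S^p_\alpha(\R)$ for a.e.\ $z\in\R^{2n}$, and
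\[
\|f\|_{V^p_\alpha}:=\Bigl(\int_{\R^{2n}}\|f(z,\cdot)\|_{S^p_\alpha(\R)}^p\,dz\Bigr)^{1/p}<\infty.
\]
\end{definition}

\subsection{Fourier multipliers in the plane}
For $j,l\in\{0,1\}$, consider the differential operators
\[
E_{j,l}:=(\xi\partial_\xi)^j(\tau\partial_\tau)^l,\qquad(\xi,\tau)\in\R^2.
\]
They commute with every dilation $(\xi,\tau)\mapsto(a\xi,a'\tau)$, $a,a'>0$. We use the following special case of \cite[Chapter IV, Theorem $6'$]{St}.

\begin{thm}[Marcinkiewicz]\label{marc}
Suppose that $m\in C^\infty(\R^2)$ satisfies $|E_{j,l}m|\leq M$ for $j,l\in\{0,1\}$. Then, for $1<p<\infty$,
\[
\|(m\widehat\psi)^\vee\|_{L^p(\R^2)}\leq C_pM\|\psi\|_{L^p(\R^2)},\qquad\psi\in\calS(\R^2).
\]
\end{thm}

\section{From horizontal to vertical Sobolev spaces}\label{s:proof}

We now prove Theorem \ref{main}, in the following form.

\begin{thm}\label{thm1}
If $\alpha\geq0$, $1<p<\infty$ and $f\in S^p_{2\alpha}(\He^n)$, then $f\in V^p_\alpha(\He^n)$ and $\|f\|_{V^p_\alpha}\lesssim\|f\|_{p,2\alpha}$.
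\end{thm}

For $\alpha=0$ both spaces are $L^p(\He^n)$, so we fix $\alpha>0$ and $1<p<\infty$ from now on.

\subsection{The operators $D$ and $\calJ$}
On both $\R^2$ and $\He^n=\R^{2n}\times\R$, we denote by
\[
D:=(1-\partial_t^2)^{\alpha/2}
\]
the Fourier multiplier with symbol $\langle\tau\rangle^\alpha$ in the last variable $t$. It preserves the Schwartz class, acts on each vertical line separately, and commutes with translations of that line. For $u\in L^p(\He^n)$, let
\[
\calJ u(x):=\int_\R u(x\cdot(0,-t))J_\alpha(t)\,dt.
\]
The operator $\calJ$ is bounded on $L^p(\He^n)$, and $\calJ D\varphi=\varphi$ for $\varphi\in\calS(\He^n)$. Since $(\calJ u)(z,\cdot)=u(z,\cdot)\star J_\alpha$ for a.e.\ $z$, Definition \ref{d:vertical} gives
\begin{equation}\label{Jnorm}
\calJ u\in V^p_\alpha(\He^n)\quad\text{and}\quad\|\calJ u\|_{V^p_\alpha}=\|u\|_p,\qquad u\in L^p(\He^n).
\end{equation}

The main estimate is the following.

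\begin{proposition}\label{mainEst}
We have $\|(D\varphi)\ast B_\alpha\|_p\lesssim\|\varphi\|_p$ for all $\varphi\in\calS(\He^n)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}, assuming Proposition \ref{mainEst}]
Let $R$ be the bounded extension of $\varphi\mapsto(D\varphi)\ast B_\alpha$ to $L^p(\He^n)$. The points $(0,t)$ are central, so $\calJ$ commutes with convolution by $B_\alpha$. Hence
\[
\calJ R\varphi=(\calJ D\varphi)\ast B_\alpha=\varphi\ast B_\alpha,\qquad\varphi\in\calS(\He^n).
\]
By continuity, $\calJ Rg=g\ast B_\alpha$ for all $g\in L^p(\He^n)$. Writing $f=g\ast B_\alpha$ as in \eqref{potential}, we conclude from \eqref{Jnorm} that $f=\calJ Rg\in V^p_\alpha(\He^n)$, and
\[
\|f\|_{V^p_\alpha}=\|Rg\|_p\lesssim\|g\|_p\lesssim\|f\|_{p,2\alpha}.\qedhere
\]
\end{proof}

\subsection{Proof of the main estimate}
We first prove the estimate on a single plane, and then average over the planes. For $\theta$ in the unit sphere $\Sph^{2n-1}\subset\R^{2n}$, define two functions on $\R^2$ by
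\[
k_\theta(r,t):=r^{2n-1}h(r\theta,t)\quad\text{and}\quad b_\theta(r,t):=r^{2n-1}B_\alpha(r\theta,t),\qquad r>0,
\]
and $k_\theta(r,t)=b_\theta(r,t)=0$ for $r\leq0$. By \eqref{heat} and \eqref{bessel},
\[
b_\theta(r,t)=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{-s}\,s^{-3/2}k_\theta(r/\sqrt s,\,t/s)\,ds.
\]
Since $k_\theta\in L^1(\R^2)$, it follows that $b_\theta\in L^1(\R^2)$, and
\begin{equation}\label{bhat}
\widehat{b_\theta}(\xi,\tau)=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{-s}\,\widehat{k_\theta}(\sqrt s\,\xi,\,s\tau)\,ds.
\end{equation}

\begin{lemma}\label{plane}
Uniformly in $\theta\in\Sph^{2n-1}$,
\[
\|(D\psi)\star b_\theta\|_{L^p(\R^2)}\lesssim\|\psi\|_{L^p(\R^2)},\qquad\psi\in\calS(\R^2).
\]
\end{lemma}

\begin{proof}
The operator in question has the symbol $m(\xi,\tau)=\langle\tau\rangle^\alpha\,\widehat{b_\theta}(\xi,\tau)$. We check the hypothesis of Theorem \ref{marc}. Let $j,l\in\{0,1\}$, and let $N\geq0$ be an integer. Integration by parts gives
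\[
|2\pi\tau|^N\,|E_{j,l}\widehat{k_\theta}(\xi,\tau)|
\leq\bigl\|\partial_r^j\partial_t^{\,l+N}(r^jt^lk_\theta)\bigr\|_{L^1(\R^2)}\lesssim_N1.
\]
There is no boundary term at $r=0$, because the only $r$-derivative falls on $r\,t^lk_\theta$, which vanishes there. The last bound is uniform in $\theta$, because $h\in\calS$ and $|(r\theta,t)|=|(r,t)|$. Now fix $N:=\lfloor\alpha\rfloor+1$. Using the inequality above with the exponents $0$ and $N$, we get
\begin{equation}\label{decay}
|E_{j,l}\widehat{k_\theta}(\xi,\tau)|\lesssim(1+|\tau|)^{-N}.
\end{equation}

Since $k_\theta$ decays rapidly, all derivatives of $\widehat{k_\theta}$ are bounded. Hence $\widehat{b_\theta}$ is smooth, and \eqref{bhat} may be differentiated under the integral sign. As $E_{j,l}$ commutes with dilations, \eqref{decay} yields
\begin{align*}
|E_{j,l}\widehat{b_\theta}(\xi,\tau)|
&\lesssim\int_0^\infty\frac{s^{\alpha-1}e^{-s}}{(1+s|\tau|)^N}\,ds\\
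&\leq\min\Bigl\{\Gamma(\alpha),\ |\tau|^{-\alpha}\int_0^\infty\frac{s^{\alpha-1}}{(1+s)^N}\,ds\Bigr\}\lesssim\langle\tau\rangle^{-\alpha},
\end{align*}
where the last integral is finite because $0<\alpha<N$. Finally, $|\tau\partial_\tau\langle\tau\rangle^\alpha|\leq\alpha\langle\tau\rangle^\alpha$. The product rule now gives $|E_{j,l}m|\lesssim1$, and Theorem \ref{marc} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainEst}]
Let $\sigma$ be surface measure on $\Sph^{2n-1}$. For $F\in\calS(\He^n)$, polar coordinates in $\R^{2n}$ give
\begin{equation}\label{rotations}
F\ast B_\alpha(x)=\int_{\Sph^{2n-1}}A_\theta F(x)\,d\sigma(\theta),
\end{equation}
where
\[
A_\theta F(x):=\iint_{\R^2}F\bigl(x\cdot(-r\theta,-t)\bigr)\,b_\theta(r,t)\,dr\,dt.
\]
The integrals converge absolutely, since $F$ is bounded and the kernels are integrable.

Fix $\theta$. For $w\in\theta^\perp\subset\R^{2n}$ and a function $F$ on $\He^n$, consider the restriction of $F$ to the coset $(w,0)\cdot P_\theta$:
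\[
F^w(r,t):=F\bigl((w,0)\cdot(r\theta,t)\bigr)=F\bigl(w+r\theta,\ t+\tfrac r2\omega(w,\theta)\bigr),\qquad(r,t)\in\R^2.
\]
If $F\in\calS(\He^n)$, then $F^w\in\calS(\R^2)$, being the composition of $F$ with an injective affine map. We record three identities.
\begin{itemize}
\item[(a)] $\|F\|_p^p=\int_{\theta^\perp}\|F^w\|_{L^p(\R^2)}^p\,dw$ for every Borel function $F$. This follows from Fubini's theorem and a translation in $t$.
\item[(b)] $(DF)^w=D(F^w)$ for $F\in\calS(\He^n)$. Indeed, $F^w(r,\cdot)$ is a translate of $F(w+r\theta,\cdot)$.
\item[(c)] $(A_\theta F)^w=F^w\star b_\theta$ for $F\in\calS(\He^n)$. Indeed, $\omega(\theta,\theta)=0$, so
\[
(r\theta,t)\cdot(-r'\theta,-t')=\bigl((r-r')\theta,\ t-t'\bigr).
\]
\end{itemize}
For $\varphi\in\calS(\He^n)$, these identities and Lemma \ref{plane} show that
\[
\|A_\theta D\varphi\|_p^p
=\int_{\theta^\perp}\|D(\varphi^w)\star b_\theta\|_{L^p(\R^2)}^p\,dw
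\lesssim\int_{\theta^\perp}\|\varphi^w\|_{L^p(\R^2)}^p\,dw=\|\varphi\|_p^p,
\]
uniformly in $\theta$. By \eqref{rotations} and Minkowski's integral inequality,
\[
\|(D\varphi)\ast B_\alpha\|_p\leq\int_{\Sph^{2n-1}}\|A_\theta D\varphi\|_p\,d\sigma(\theta)\lesssim\|\varphi\|_p.
\]
This proves Proposition \ref{mainEst}, and with it Theorems \ref{thm1} and \ref{main}.
\end{proof}

\begin{remark}
The proof of Proposition \ref{mainEst} never used that $h_s$ solves the heat equation. The proposition holds for the kernel defined by \eqref{heat}--\eqref{bessel} from any $h\in\calS(\R^{2n+1})$, with a constant that depends on finitely many Schwartz seminorms of $h$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CZ} A.~P. Calder\'on and A.~Zygmund, \emph{On singular integrals}, Amer. J. Math. \textbf{78} (1956), 289--309.

\bibitem{Ch} M.~Christ, \emph{Hilbert transforms along curves. I. Nilpotent groups}, Ann. of Math. (2) \textbf{122} (1985), 575--596.

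\bibitem{CW} R.~R. Coifman and G.~Weiss, \emph{Transference methods in analysis}, CBMS Regional Conference Series in Mathematics 31, Amer. Math. Soc., 1977.

\bibitem{CMZ} T.~Coulhon, D.~M\"uller and J.~Zienkiewicz, \emph{About Riesz transforms on the Heisenberg groups}, Math. Ann. \textbf{305} (1996), 369--379.

\bibitem{FO} K.~F\"assler and T.~Orponen, \emph{Vertical versus horizontal Sobolev spaces}, arXiv:1905.13630 (2019).

\bibitem{FR} V.~Fischer and M.~Ruzhansky, \emph{Quantization on nilpotent Lie groups}, Progress in Mathematics 314, Birkh\"auser, 2016.

\bibitem{Fo} G.~B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem{Ga} B.~Gaveau, \emph{Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents}, Acta Math. \textbf{139} (1977), 95--153.

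\bibitem{Hu} A.~Hulanicki, \emph{The distribution of energy in the Brownian motion in the Gaussian field and analytic-hypoellipticity of certain subelliptic operators on the Heisenberg group}, Studia Math. \textbf{56} (1976), 165--173.

\bibitem{LN} V.~Lafforgue and A.~Naor, \emph{Vertical versus horizontal Poincar\'e inequalities on the Heisenberg group}, Israel J. Math. \textbf{203} (2014), 309--339.

\bibitem{LP} F.~Lust-Piquard, \emph{Riesz transforms on generalized Heisenberg groups and Riesz transforms associated to the CCR heat flow}, Publ. Mat. \textbf{48} (2004), 309--333.

\bibitem{MRS1} D.~M\"uller, F.~Ricci and E.~M. Stein, \emph{Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I}, Invent. Math. \textbf{119} (1995), 199--233.

\bibitem{MRS2} D.~M\"uller, F.~Ricci and E.~M. Stein, \emph{Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, II}, Math. Z. \textbf{221} (1996), 267--291.

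\bibitem{Ry} S.-Y. Ryoo, \emph{Quantitative nonembeddability of groups of polynomial growth into uniformly convex spaces}, arXiv:2207.11305.

\bibitem{ST} P.~K. Sanjay and S.~Thangavelu, \emph{Revisiting Riesz transforms on Heisenberg groups}, Rev. Mat. Iberoam. \textbf{28} (2012), 1091--1108.

\bibitem{St} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Mathematical Series 30, Princeton University Press, 1970.

\bibitem{Str} R.~S. Strichartz, \emph{$L^p$ harmonic analysis and Radon transforms on the Heisenberg group}, J. Funct. Anal. \textbf{96} (1991), 350--406.

\end{thebibliography}

\end{document}
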